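\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ddim}{\operatorname{ddim}}
\newcommand{\MST}{\operatorname{MST}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Light metric spanners from a shrinking tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gottlieb proved in 2015 that every $n$-point metric of doubling dimension
$\ddim$ has a $(1+\eps)$-stretch spanner of lightness
$(\ddim/\eps)^{O(\ddim)}$, computable in time
$(\ddim/\eps)^{O(\ddim)} n\log^2 n$. His proof decomposes the metric into
sparse pieces, and later proofs distribute credits over a hierarchy of
clusters. We give a short proof that needs neither device, and that attains
the stronger known lightness bound $\eps^{-O(\ddim)}$.

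The weight analysis follows a single tree, initially a minimum spanning
tree, as it shrinks from scale to scale. Where the tree branches, it can be
shortened by trimming its leaves. Where it does not, a nearby greedy edge can
replace a longer piece of it. The length saved pays for the spanner.
\end{abstract}

\section{Introduction}
Let $S$ be a metric space on $n\ge 2$ points, and let $G$ be the complete
graph on $S$, each edge weighted by the distance between its endpoints. A
spanning subgraph $R$ of $G$ is a $(1+\eps)$-stretch \emph{spanner} if its
shortest-path distances satisfy $d_R(u,v)\le(1+\eps)d_G(u,v)$ for all
$u,v\in S$. Its \emph{lightness} is its total weight divided by that of a
minimum spanning tree $\MST(G)$.

Point sets in Euclidean space of fixed dimension have such spanners with
lightness independent of $n$ \cite{DHN93,DNS95,NS07}. In doubling metrics,
spanners with a linear number of edges were found by Gao, Guibas and Nguyen
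\cite{GGN06}, but the bound on lightness stayed logarithmic in $n$
\cite{Smi09} until Gottlieb \cite{Got15} removed the dependence on $n$, and
thereby sped up the approximation scheme for the traveling salesman problem
in these spaces. We give a new proof of his theorem, in the following form:

\begin{theorem}\label{thm:main}
Let $G$ be the complete graph of an $n$-point metric with doubling dimension
$\ddim$, and let $0<\eps<\frac12$. Then $G$ has a $(1+\eps)$-stretch spanner
of weight $\eps^{-O(\ddim)}\cdot w(\MST(G))$, and such a spanner can be
computed in time $\eps^{-O(\ddim)}\,n\log^2 n$.
\end{theorem}

The statement in \cite{Got15} has the larger factor $(\ddim/\eps)^{O(\ddim)}$
in both bounds. The sharper bounds above are already known \cite{BLW19,FS20};
our contribution is the proof.

We first show that in any graph, greedy edges are light provided that few
edges of comparable length lie close together (Theorem~\ref{thm:thin} in
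Section~\ref{sec:thin}). This is the heart of the matter, and it takes only
two elementary operations on trees. We then give a fast greedy construction
that meets this condition in doubling metrics (Section~\ref{sec:doubling}).
The only outside result we invoke is the fast construction of a spanner with
few edges, with no guarantee on its weight. It is needed only for the runtime.

\paragraph{Related work.}
Gottlieb's proof cuts the metric into subsets with sparse spanning trees,
converts these trees into low-stretch paths, and joins nearby pairs of paths.
Filtser and Solomon \cite{FS20} deduced from his theorem that the greedy
spanner is light as well, and saved a factor of $\log n$ in the runtime.

The work closest to ours, and the simplest earlier proof we know of, is that
of Borradaile, Le and Wulff-Nilsen \cite{BLW19}. Building on Chechik and
Wulff-Nilsen \cite{CW18}, they bound the lightness of the greedy spanner by
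$\eps^{-O(\ddim)}$. They construct a hierarchy of clusters in four phases per
level, and show by cases that each kind of cluster keeps credit proportional
to its diameter while its edges are paid for. Le and Solomon \cite{LS23}
developed this method into a general framework with sharper dependence on
$\eps$. The recent dynamic spanner of Bhore, Conroy and Filtser \cite{BCF26}
uses the bound of \cite{BLW19} as a black box.

Several of our ingredients are borrowed. The division of scales into
$O(\log(1/\eps))$ well-spaced classes, and the distinction between the
branching and path-like parts of a tree, both appear in \cite{BLW19}. Paying
for a greedy edge by substituting it for a longer path is the idea behind the
planar bound of Alth\"ofer et al.\ \cite{ADDJS93}, and the Euclidean analysis
also proceeds by shortening an auxiliary network \cite{DHN93,NS07}. Greedily
pruning a sparse spanner, with its very short edges kept for free, is due to
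Das and Narasimhan \cite{DN97}. The simplification here is to keep a tree that
only has to pass \emph{near} the vertices, so that pieces of it may simply be
thrown away. Its length replaces the clusters and their credits.

\subsection{Preliminaries and notation}

\noindent{\bf Graphs and levels.}
Edge weights are positive, and $w(\cdot)$ denotes the total weight of an edge
set, path or graph. The \emph{level} of an edge $e$ is the integer $i$ with
$2^i\le w(e)<2^{i+1}$. We assume that a distance in $S$ can be looked up in
constant time, and that $0<\eps<\frac12$ throughout.

\medskip
\noindent{\bf Doubling dimension.}
The doubling dimension of $S$ is the least number $\ddim$ such that each
closed ball of $S$ is covered by at most $2^{\ddim}$ closed balls of half its
radius. As $n\ge2$, we have $\ddim\ge1$. We use the dimension only through the
standard packing bound.

\begin{lemma}\label{lem:pack}
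For $0<b\le r$, a subset of a ball of radius $r$ whose pairwise distances are
at least $b$ has at most $(4r/b)^{\ddim}$ points.
\end{lemma}

\begin{proof}
Choose the integer $j$ with $2r/b<2^j\le 4r/b$. The ball is covered by at most
$2^{j\cdot\ddim}$ balls of radius $r/2^j<b/2$, and each of them holds at most
one point of the subset.
\end{proof}

\section{Background: Greedy and sparse spanners}\label{sec:background}

The \emph{greedy test} of \cite{ADDJS93} adds an edge $e$ to the current graph
exactly when the current distance between its endpoints exceeds
$(1+\eps)w(e)$. Call an edge $e=(u,v)$ of a graph $R$ \emph{essential} if
\[
d_{R-e}(u,v)>(1+\eps)\,w(e).
\]
The next observation is standard (see for example \cite{FS20}).

\begin{lemma}\label{lem:essential}
Let $R$ be obtained from an arbitrary initial graph by applying the greedy
test to a sequence of edges of non-decreasing weight. Then every edge added by
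the test is essential in $R$.
\end{lemma}

\begin{proof}
Let $C$ be any cycle of $R$ through an added edge $e$, and let $f$ be the edge
of $C$ added last. Then $w(f)\ge w(e)$, and since $f$ passed the test,
$w(C)-w(e)\ge w(C)-w(f)>(1+\eps)w(f)\ge(1+\eps)w(e)$.
\end{proof}

To avoid reading all of $G$, our algorithm starts from the spanner of Gottlieb
and Roditty \cite{GR08}; see also the statement in \cite[Section 2.1]{FS20}.

\begin{theorem}[\cite{GR08}]\label{thm:sparse}
A $(1+\eps)$-stretch spanner of $G$ with $\eps^{-O(\ddim)}n$ edges can be
computed in time $\eps^{-O(\ddim)}n\log n$.
\end{theorem}

\section{A weight bound for thin sets of essential edges}\label{sec:thin}

In this section $R$ is any finite connected weighted graph. For $K\ge1$, a set
$F$ of its edges is \emph{$K$-thin} if, for every vertex $x$ and integer $i$,
at most $K$ level-$i$ edges of $F$ have an endpoint within $d_R$-distance
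$6\cdot2^i$ of $x$. We will prove that a thin set of essential edges is light.
Section~\ref{sec:operations} describes two ways to shorten a tree, and
Section~\ref{sec:levels} uses the savings to pay for $F$.

\subsection{Two ways to shorten a tree}\label{sec:operations}

\noindent{\bf Trees in $R$.}
We regard each edge $e$ as a segment of length $w(e)$, so that it can be cut
anywhere. A \emph{point} is any point of these segments, whereas a
\emph{vertex} is always an original vertex of $R$. The distance $d_R$ extends
to points, and $B(u,r)$ is the \emph{open} ball of points at distance less
than $r$ from $u$. A simple path that starts at a vertex and enters the
interior of an edge must either cross the whole edge or end inside it. In
particular, distances between vertices are unchanged, both in $R$ and in
$R-e$.

By a \emph{tree} we mean a subtree of some finite subdivision of $R$, possibly
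a single point. Its weight is its total length, and its \emph{branch points}
are its points of degree at least three. A tree \emph{avoids} an edge if it
contains no interior point of that edge. It is \emph{$r$-dense} if every vertex
of $R$ is at distance at most $r$ from it.

The first operation profits from branch points.

\begin{lemma}[Trimming]\label{lem:trim}
For every tree $T$ and $\delta>0$, there is a tree $T'\subseteq T$ satisfying:
\begin{enumerate}
\item Proximity: Every point of $T$ is within distance $\delta$ of $T'$.
\item Weight: If $T'$ has $b$ branch points, then $w(T')\le w(T)-b\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$ anywhere. Shorten each root-to-leaf path by $\delta$ at its leaf end
(a path shorter than $\delta$ shrinks to the root), and let $T'$ be the union
of the shortened paths. This gives (i).

Each non-root leaf of $T'$ is the end of a shortened path. The piece of length
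$\delta$ cut from that path hangs below the leaf, so it lies outside $T'$, and
the pieces below different leaves are disjoint. A tree with $b\ge1$ branch
points has at least $b+2$ leaves, and (ii) follows.
\end{proof}

The second operation profits from the absence of branch points.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $e=(u,v)$ be an essential edge of level $i$, and put $\delta=\eps2^i/9$ and
$B=B(u,3\cdot2^i)$. Let $T$ be a tree that avoids $e$, passes within distance
$2\delta$ of both $u$ and $v$, and has no branch point in $B$. Then there is a
tree $T'$ satisfying:
\begin{enumerate}
\item Weight: $w(T')=w(T)-\delta$.
\item Locality: $T'$ contains $u$, and coincides with $T$ outside $B$.
\item Avoidance: Apart from $e$, every edge of level at least $i$ that is
avoided by $T$ is avoided by $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_u$ and $Q_v$ be shortest paths from $u$ and $v$ to $T$, ending at $u'$
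and $v'$ respectively. Each has length at most $2\delta<2^i$, and meets $T$
only at its last point. Neither enters an edge of level at least $i$ that $T$
avoids, since it could neither cross such an edge nor end inside it. In
particular, neither enters $e$.

As $e$ is essential and $\eps w(e)\ge9\delta$, every walk from $u$ to $v$ that
does not enter $e$ is longer than $w(e)+9\delta$. This has two consequences.
First, $Q_u$ and $Q_v$ are disjoint, so $Q=Q_u\cup e\cup Q_v$ is a simple path
that meets $T$ only at its ends $u'$ and $v'$. Second, the path $P$ from $u'$
to $v'$ in $T$ satisfies
\[
w(P)>w(e)+9\delta-4\delta=w(e)+5\delta\ge w(Q)+\delta .
\]
Let $A$ be the subpath of $P$ that starts at $u'$ and has length
$w(Q)+\delta$. All points of $Q\cup A$ are within distance
$w(e)+7\delta<3\cdot2^i$ of $u$, so they lie in $B$. Since $T$ has no branch
point there, every interior point of $A$ has degree two in $T\cup Q$.

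Now $T\cup Q$ is connected, and $A$ lies on its unique cycle $P\cup Q$. Hence
deleting the interior of $A$ from $T\cup Q$ leaves a tree $T'$. Item (i) holds
by the choice of $w(A)$, item (ii) because $u\in Q$ and $Q\cup A\subseteq B$,
and item (iii) by the first paragraph.
\end{proof}

\subsection{Paying for the edges}\label{sec:levels}

Together, the two operations pay for all edges of one level.

\begin{lemma}\label{lem:level}
Let $F_i$ be a $K$-thin set of essential edges of level $i$, and put
$\delta=\eps2^i/9$. Let $T$ be a $\delta$-dense tree that avoids every edge of
$F_i$. Then there is a tree $T'$ satisfying:
\begin{enumerate}
\item Weight: $w(F_i)\le\frac{18K}{\eps}\,\bigl(w(T)-w(T')\bigr)$.
\item Density: $T'$ is $(4\cdot2^i)$-dense.
\item Avoidance: Every edge of level greater than $i$ that is avoided by $T$
is avoided by $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $e\in F_i$ fix an endpoint $u_e$, and let $B_e=B(u_e,3\cdot2^i)$. By
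thinness each of these balls meets at most $K$ of them, itself included. So we
can greedily select a set $I\subseteq F_i$ of at least $|F_i|/K$ edges whose
balls are pairwise disjoint.

Trim $T$ by $\delta$ (Lemma~\ref{lem:trim}), obtaining a $2\delta$-dense tree
$T^\circ\subseteq T$. Let $J$ be the set of edges $e\in I$ for which $B_e$
contains no branch point of $T^\circ$. Each $e\in J$ satisfies the hypotheses
of Lemma~\ref{lem:exchange} with respect to $T^\circ$. These hypotheses concern
only the part of the tree inside the open ball $B_e$, and an exchange in a
disjoint ball does not alter that part. We may therefore perform the exchanges
for all $e\in J$, one after another. Let $T'$ be the result.

\smallskip
\noindent{\bf (i)}
The balls are disjoint, so $T^\circ$ has at least $|I|-|J|$ branch points, and
trimming saved at least $(|I|-|J|)\delta$. The exchanges saved a further
$|J|\delta$. Hence $w(T)-w(T')\ge|I|\delta\ge|F_i|\delta/K$, while
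$w(F_i)\le 2^{i+1}|F_i|=\frac{18}{\eps}|F_i|\delta$.

\smallskip
\noindent{\bf (ii)}
Any point of $T^\circ$ missing from $T'$ lies in a ball $B_e$ with $e\in J$,
and the center $u_e$ of this ball belongs to $T'$. So every vertex is within
distance $2\delta+3\cdot2^i\le4\cdot2^i$ of $T'$.

\smallskip
\noindent{\bf (iii)}
This follows from $T^\circ\subseteq T$ and Lemma~\ref{lem:exchange}(iii).
\end{proof}

The new tree is less dense than the old one, but it is dense enough to be used
again $O(\log(1/\eps))$ levels higher. This yields the weight bound:

\begin{theorem}\label{thm:thin}
Let $F$ be a $K$-thin set of essential edges of a connected graph $R$, and let
$k=\lceil\log_2(36/\eps)\rceil$. Then
\[
w(F)\le\Bigl(1+\frac{18Kk}{\eps}\Bigr)\,w(\MST(R)).
\]
\end{theorem}

\begin{proof}
Fix a minimum spanning tree $M$ of $R$. The edges of $F$ in $M$ weigh at most
$w(M)$. Split the other edges of $F$ into $k$ classes according to their level
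modulo $k$, and consider one class.

The tree $M$ is $0$-dense and avoids the whole class. Starting from $M$, apply
Lemma~\ref{lem:level} to the levels of the class in increasing order, each time
to the tree produced by the previous application. This is legitimate: the tree
produced at level $i$ avoids the remaining edges of the class, and it is dense
enough for the next level $j\ge i+k$, because $4\cdot2^i\le\eps2^j/9$. The
bounds of Lemma~\ref{lem:level}(i) telescope, so the class weighs at most
$\frac{18K}{\eps}w(M)$. Summing over the $k$ classes completes the proof.
\end{proof}

\section{A light spanner for doubling metrics}\label{sec:doubling}

It remains to build a spanner to which Theorem~\ref{thm:thin} applies. The
trees of the previous section play no part in the algorithm. We run the greedy
test on a thin set of candidate edges, and thinness will bound the runtime as
well as the weight.

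Let $H$ be any $(1+\eps)$-stretch spanner of $G$, and let $m$ be its number of
edges. Scale distances so that the heaviest edge of $H$ has weight $m$.
Initialize $R$ with vertex set $S$ and the edges of $H$ of weight less than
$1$. Then for $i=0,1,\ldots,\lfloor\log_2m\rfloor$, put $r_i=\eps2^i/8$ and do
the following:
\begin{description}
\item[Cells.] Begin with all vertices unassigned. While an unassigned vertex
exists, declare one such vertex a \emph{center}, and assign to its \emph{cell}
all unassigned vertices within $d_H$-distance $r_i$ of it.
\item[Candidates.] For each pair of cells joined by a level-$i$ edge of $H$,
choose one lightest such edge as a \emph{candidate}. (No level-$i$ edge has
both ends in one cell, since $2r_i<2^i$.)
\item[Tests.] Apply the greedy test in $R$ to the candidates, in non-decreasing
order of weight.
\end{description}

\begin{lemma}\label{lem:construct}
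The graph $R$ can be computed from $H$ in time $\eps^{-O(\ddim)}m\log^2n$, and
the construction satisfies:
\begin{enumerate}
\item Stretch: $R$ is a $(1+4\eps)$-stretch spanner of $G$.
\item Thinness: Let $N=(576/\eps)^{\ddim}$. For each vertex $x$ and level $i$,
at most $N$ level-$i$ centers are within $d_G$-distance $9\cdot2^i$ of $x$, and
at most $N^2$ level-$i$ candidates have an endpoint within $d_G$-distance
$6\cdot2^i$ of $x$.
\item Weight: $w(R)\le\eps^{-O(\ddim)}\cdot w(\MST(G))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\bf (i)}
We show by induction on weight that $d_R(u,v)\le(1+2\eps)w(e)$ for every edge
$e=(u,v)$ of $H$. This suffices, as $(1+\eps)(1+2\eps)\le1+4\eps$. Edges of
weight less than $1$ belong to $R$. Otherwise let $i\ge0$ be the level of $e$,
and let $(u',v')$ be the level-$i$ candidate with $u'$ in the cell of $u$ and
$v'$ in the cell of $v$. It is no heavier than $e$, so
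$d_R(u',v')\le(1+\eps)w(e)$ whatever the outcome of its test. A shortest path
in $H$ from $u$ to $u'$ has length at most $2r_i<w(e)$, so induction applies to
its edges and gives $d_R(u,u')\le(1+2\eps)2r_i\le4r_i$. The same holds for $v$
and $v'$. Thus $d_R(u,v)\le(1+\eps)w(e)+8r_i\le(1+2\eps)w(e)$.

\smallskip
\noindent{\bf (ii)}
Level-$i$ centers are more than $r_i$ apart in $H$, and hence more than
$r_i/2=\eps2^i/16$ apart in $G$. Lemma~\ref{lem:pack} gives the first bound. A
candidate is determined by the centers of its two cells. If it has an endpoint
within distance $6\cdot2^i$ of $x$, then both centers are within distance
$6\cdot2^i+2^{i+1}+r_i<9\cdot2^i$ of $x$. This gives the second bound.

\smallskip
\noindent{\bf (iii)}
The initial edges weigh at most $m$ in total, and $m\le w(\MST(G))$ because two
points of $S$ are at distance $m$. The remaining edges of $R$ are essential by
Lemma~\ref{lem:essential}. They form an $N^2$-thin set by (ii), since
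$d_G\le d_R$. By Theorem~\ref{thm:thin}, they weigh at most
$\eps^{-O(\ddim)}w(\MST(R))$. Finally, replacing each edge of $\MST(G)$ by a
shortest path in $R$ shows that $w(\MST(R))\le(1+4\eps)w(\MST(G))$.

\smallskip
\noindent{\bf Runtime.}
Fix a level $i$. Each cell is found by running Dijkstra's algorithm in $H$ from
its center, up to radius $r_i$. Each candidate $e$ is tested by running it in
the current $R$ from an endpoint of $e$, up to radius
$(1+\eps)w(e)<3\cdot2^i$. If we reset only the labels it touched, a search
costs $O(\log n)$ times the sum of the $H$-degrees of the vertices within its
radius. By (ii), each vertex is within the radius of at most $N+N^2$ searches.
The searches of the level therefore take time $O(N^2m\log n)$, which also
covers the sorting needed to choose and order the candidates. There are
$O(\log m)=O(\log n)$ levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
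Apply Lemma~\ref{lem:construct} with $\eps/4$ in place of $\eps$. The choice
$H=G$ already shows that the spanner exists. Taking for $H$ the
$(1+\eps/4)$-stretch spanner of Theorem~\ref{thm:sparse} gives
$m=\eps^{-O(\ddim)}n$, and a total runtime of $\eps^{-O(\ddim)}n\log^2n$.
\end{proof}

The same argument recovers the result of \cite{BLW19} for the classical greedy
spanner $R$, which tests every edge of $G$. This is a $(1+\eps)$-stretch
spanner, and all its edges are essential. For any integer $i$, form the
level-$i$ cells with $H=R$. If distinct level-$i$ edges $e,e'$ of $R$ with
$w(e')\le w(e)$ joined the same two cells, then the endpoints of $e$ would be
at distance at most $w(e')+4r_i<(1+\eps)w(e)$ in $R-e$, which is impossible. So
the count in Lemma~\ref{lem:construct}(ii) shows that the edge set of $R$ is
$N^2$-thin, and Theorem~\ref{thm:thin} gives lightness $\eps^{-O(\ddim)}$.

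\paragraph{Open problems.}
We have not tried to optimize the exponent of $1/\eps$. Can a shrinking tree
also give the sharper bounds of \cite{LS23}? Is the factor $k$ in
Theorem~\ref{thm:thin} necessary? It would also be interesting to weaken
thinness to a condition that holds only on average, with a view to graphs
excluding a fixed minor.

\end{document}
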